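\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\EE}{\mathbb{E}}

\title{Lipschitz Decompositions of Finite $\ell_p$ Metrics via Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krauthgamer and Petruschka [SoCG 2025] proved that $n$-point subsets of $\ell_p$,
$p\ge 2$, admit Lipschitz decompositions with parameter $\beta=O(\log^{1-1/p}n)$.
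Their proof, like the later improvements, composes earlier decomposition theorems
through Mazur maps. We give a short proof from first principles, in which
each cluster is a level set obtained from a random walk.
It needs no Mazur map, dimension reduction, or previously known decomposition.
The same argument gives $\beta=O(\sqrt{p\log n})$, which improves the bound
$O(p^2\sqrt{\log n})$ of Naor and Ren and is tight for all $2\le p\le\log n$.
\end{abstract}

\section{Introduction}

Many algorithms for metric spaces start by cutting the space at random into pieces
of small diameter, in such a way that close points are rarely separated.
The standard formalization is due to Bartal.

\begin{definition}[Lipschitz decomposition \cite{Bar96}]
A \emph{$(\beta,\Delta)$-Lipschitz decomposition} of a finite metric space $(X,\rho)$
is a random partition $P$ of $X$ whose clusters always have diameter at most $\Delta$,
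and which satisfies
\[
  \forall x,y\in X,\qquad \Pr[P(x)\ne P(y)]\le \beta\cdot\frac{\rho(x,y)}{\Delta}.
\]
Here $P(x)$ is the cluster that contains $x$.
\end{definition}

Write $\beta^*(X)$ for the least $\beta$ for which such a decomposition exists at every
scale $\Delta>0$, and $\beta^*_n(\ell_p)$ for the supremum of $\beta^*(X)$ over all
$X\subset\ell_p$ with at most $n$ points. Throughout, $n\ge2$ and all hidden constants
are absolute.

The two ends of the range $p\in[2,\infty]$ have long been understood:
$\beta^*_n(\ell_2)=\Theta(\sqrt{\log n})$ by \cite{CCGGP98,JL84}, and
$\beta^*_n(\ell_\infty)=\Theta(\log n)$ by \cite{Bar96}.
Naor \cite{Nao17} asked whether $\beta^*_n(\ell_p)=o(\log n)$ for fixed $2<p<\infty$,
and whether the true order is $\sqrt{\log n}$.
Krauthgamer and Petruschka settled the first question with the following theorem.

\begin{theorem}[\cite{KP25}]\label{thm:KP}
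For all $p\in[2,\infty]$, we have $\beta^*_n(\ell_p)=O(\log^{1-1/p}n)$.
\end{theorem}

Their proof partitions $X$ by Bartal's theorem, sends each part to $\ell_2$ by a Mazur
map, reduces the dimension by the Johnson--Lindenstrauss (JL) Lemma, and partitions again
by the Euclidean decomposition of \cite{CCGGP98}. The composition is short, but each of
these four ingredients needs its own proof. Naor's second question was then answered in
\cite{KPS25,NR26} by iterating such compositions; see Table~\ref{tab:proofs}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Bound on $\beta^*_n(\ell_p)$ & Reference & Method \\ \hline\hline
$O(\log^{1-1/p}n)$ & \cite{KP25} & general decomposition, Mazur map, JL, $\ell_2$ decomposition\\ \hline
$O(p^4\sqrt{\log n})$ & \cite{KPS25} & the same ingredients, in a double recursion\\ \hline
$O(p^2\sqrt{\log n})$ & \cite{NR26} & Mazur map, localization, induction on scales\\ \hline
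$O(\sqrt{p\log n})$ & Theorem~\ref{thm:main} & level sets of a random walk, minimax\\ \hline
\end{tabular}
\caption{Upper bounds for $2\le p<\infty$ and how they are proved.}
\label{tab:proofs}
\end{table}

\subsection{Our Results}

We prove Theorem~\ref{thm:KP} without any of those four ingredients.
The argument naturally produces the following stronger estimate, from which
Theorem~\ref{thm:KP} follows in a few lines, including the case $p=\infty$.

\begin{theorem}\label{thm:main}
For all $p\in[2,\infty)$, we have $\beta^*_n(\ell_p)\le 40\sqrt{p\ln n}$.
\end{theorem}

Both theorems are proved in full in Section~\ref{sec:upper}. The only facts taken on
trust are the minimax theorem for finite games and the textbook inequalities of
H\"older, Jensen and Pinsker. The proof works at the single scale $\Delta$, and never
passes through Euclidean space. In particular, it also reproves the two classical upper
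bounds, for $p=2$ and $p=\infty$, on which the earlier proofs rely.
What we give up is explicitness, since the distribution over partitions comes from the
minimax theorem.

\subparagraph*{Tightness.}
As a complement, which is not needed for Theorem~\ref{thm:KP},
Section~\ref{sec:lower} shows that a standard example matches the upper bound.

\begin{proposition}\label{prop:tight}
For all $p\in[2,\infty]$, we have
$\beta^*_n(\ell_p)=\Theta\big(\sqrt{\min\{p,\log n\}\cdot\log n}\big)$.
\end{proposition}

\subsection{Related Work}

The tools we use come from the study of random walks.
Lemma~\ref{lem:displacement} is a form of the theorem of Naor, Peres, Schramm and
Sheffield \cite{NPSS06} that $\ell_p$ has Markov type~2, a notion due to Ball
\cite{Bal92}. We include its short proof, which is their forward-backward martingale
argument. Lemma~\ref{lem:entropy} adapts to a geometric stopping time the entropy method of Avez and of Kaimanovich and
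Vershik \cite{KV83}, in the quantitative form of \cite{EK10,BDKY15}.
Entropy was combined with a diffusive displacement bound in \cite{BDKY15} to study
harmonic functions, and Hutchcroft and Lopez \cite{HL24} showed that when walks from
neighboring vertices are close in total variation, a graph has sets of controlled size
with small boundary. These two papers are the closest in spirit to ours.

On the algorithmic side, finding clusters among the level sets of a geometrically stopped
walk is the idea of PageRank partitioning \cite{ACL06}. Removing sparse clusters one by
one goes back at least to Leighton and Rao \cite{LR99}, and using duality to obtain a
distribution is familiar from \cite{CCGGP98}.
To the best of our knowledge, what is new here is the combination, namely that Markov
type~2 yields Lipschitz decompositions, and the resulting dependence on $p$.
In the opposite direction, Ding, Lee and Peres \cite{DLP13} derived Markov type~2 from
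padded decompositions.

\section{Lipschitz Decomposition in $\ell_p$ for $p\ge2$}\label{sec:upper}

Here is the idea. By duality, it suffices to take arbitrary weights on the pairs of
points and find one cluster of diameter at most $\Delta$ with a light boundary.
The weights define a random walk, which we run for about $t$ steps.
The walk travels a distance of only $O(\sqrt{pt})$, so we can afford
$t\approx\Delta^2/p$. Its endpoint has entropy at most $\ln n$, and therefore moving the
starting point by one step changes the law of the endpoint by only
$O(\sqrt{(\ln n)/t})=O(\sqrt{p\ln n}/\Delta)$ on average.
Thus the probability of ending at a given point $c$, as a function of the starting point,
is typically concentrated near $c$ and slowly varying.
One of its level sets is the cluster we need.

We first prove the two estimates about random walks. In this section $p\in[2,\infty)$
unless stated otherwise, and $\|\cdot\|$ stands for $\|\cdot\|_p$.

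\subsection{Two Estimates for Random Walks}

\begin{lemma}[\cite{NPSS06}]\label{lem:displacement}
Let $Z_0,Z_1,\ldots$ be a stationary reversible Markov chain on a finite subset of
$\ell_p$, with $\EE\|Z_1-Z_0\|^2\le1$. Then $\EE\|Z_k-Z_0\|\le3\sqrt{pk}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For $u,v\in\ell_p$, let $g(s):=\|z\|^2$ where $z=u+sv$. Differentiating twice, dropping
a nonpositive term, and applying H\"older's inequality gives
\[
  g''(s)\le 2(p-1)\|z\|^{2-p}\sum_j|z_j|^{p-2}v_j^2\le 2p\|v\|^2 .
\]
(If this line passes through the origin, then simply $g''=2\|v\|^2$.)
Hence $\|u+v\|^2\le\|u\|^2+g'(0)+p\|v\|^2$. As $g'(0)$ is linear in $v$, every finitely
supported random vector $V$ of mean zero satisfies
\begin{equation}\label{eq:smooth}
  \EE\|u+V\|^2\le\|u\|^2+p\EE\|V\|^2 .
\end{equation}

Assume $k\ge1$. The drift $b(x):=\EE[Z_1-Z_0\mid Z_0=x]$ has $\EE\|b(Z_i)\|^2\le1$ by
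Jensen's inequality. Let
\[
  M:=\sum_{i=1}^k\big(Z_i-Z_{i-1}-b(Z_{i-1})\big),\qquad
  M':=\sum_{i=1}^k\big(Z_{i-1}-Z_i-b(Z_i)\big).
\]
The $i$-th term of $M$ has mean zero given $Z_0,\ldots,Z_{i-1}$, and its squared norm has
expectation at most $4$. Applying \eqref{eq:smooth} $k$ times gives $\EE\|M\|^2\le4pk$.
Reversing the path turns $M$ into $M'$, so they have the same law.
Since $M-M'=2(Z_k-Z_0)+b(Z_k)-b(Z_0)$, we conclude that
$\EE\|Z_k-Z_0\|\le 2\sqrt{pk}+1\le3\sqrt{pk}$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $Z_0,Z_1,\ldots$ be a stationary irreducible Markov chain on at most $n$ states, and
let $T\in\{0,1,\ldots\}$ be an independent geometric random variable with mean $t>0$.
Denote by $\mu_x$ the law of $Z_T$ given $Z_0=x$. Then
$\EE\|\mu_{Z_0}-\mu_{Z_1}\|_1^2\le (2\ln n)/t$.
\end{lemma}

\begin{proof}
Let $A$ be the transition matrix. Since $T$ is memoryless and $\Pr[T=0]=1/(1+t)$,
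\[
  (1+t)\,\mu_x(c)\ \ge\ t\sum_yA_{xy}\,\mu_y(c)\qquad\text{for all states $x,c$.}
\]
By irreducibility $\mu_x(c)>0$. Multiply by $\ln(1/\mu_x(c))\ge0$ and sum over $c$ to get
\[
  (1+t)\,H(\mu_x)\ \ge\ t\sum_yA_{xy}\big(H(\mu_y)+D(\mu_y\,\|\,\mu_x)\big),
\]
where $H(\mu)=\sum_c\mu(c)\ln\frac1{\mu(c)}$ is entropy and
$D(\nu\,\|\,\mu)=\sum_c\nu(c)\ln\frac{\nu(c)}{\mu(c)}$ is relative entropy.
Now average over $x=Z_0$. As $Z_0$ and $Z_1$ have the same law, this gives
$t\EE D(\mu_{Z_1}\|\,\mu_{Z_0})\le\EE H(\mu_{Z_0})\le\ln n$.
Pinsker's inequality, $\|\nu-\mu\|_1^2\le2D(\nu\,\|\,\mu)$, finishes the proof.
\end{proof}

\subsection{Finding One Cluster}

Let $X\subset\ell_p$ be finite, and write $\rho(x,y):=\|x-y\|$.
Given weights $w_{xy}=w_{yx}$ on pairs of distinct points, define for $S\subseteq X$
\[
  \cut(S):=\sum_{x\in S}\sum_{y\notin S}\frac{w_{xy}}{\rho(x,y)},\qquad
  \vol(S):=\sum_{x\in S}\sum_{y\ne x}w_{xy}.
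\]
Sums over $x\neq y$ below range over ordered pairs.

\begin{lemma}\label{lem:cluster}
Suppose that $1\le|X|\le n$, all distances between distinct points of $X$ are at least
$1$, and all weights are positive. Let $\Delta>0$ and $\alpha:=20\sqrt{p\ln n}/\Delta$.
Then some nonempty $S\subseteq X$ of diameter at most $\Delta$ satisfies
$\cut(S)\le\alpha\vol(S)$.
\end{lemma}

\begin{proof}
The case $|X|=1$ is trivial. Otherwise, scale the weights so that $\vol(X)=1$, and let
$\pi(x):=\vol(\{x\})$. Consider the walk that starts at $Z_0\sim\pi$, moves from $x$ to
$y\ne x$ with probability
\[
  A_{xy}:=\frac{w_{xy}}{\pi(x)\,\rho(x,y)^2},
\]
and otherwise stays at $x$. These probabilities sum to at most $1$ because $\rho(x,y)\ge1$.
The walk is irreducible. It is stationary and reversible because $\pi(x)A_{xy}$ is
symmetric, and $\EE\rho(Z_0,Z_1)^2=\sum_{x\ne y}w_{xy}=1$.

Choose $t$ so that $\Delta=12\sqrt{pt}$, and take $T$ and $\mu_x$ as in
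Lemma~\ref{lem:entropy}. Lemmas~\ref{lem:displacement} and~\ref{lem:entropy}, each
combined with Jensen's inequality, give
\begin{gather}
  \EE\rho(Z_0,Z_T)\le3\sqrt{pt}=\frac\Delta4, \label{eq:near}\\
  \sum_{x\ne y}w_{xy}\frac{\|\mu_x-\mu_y\|_1}{\rho(x,y)}
  \le\Big(\sum_{x\ne y}w_{xy}\frac{\|\mu_x-\mu_y\|_1^2}{\rho(x,y)^2}\Big)^{1/2}
  =\Big(\EE\|\mu_{Z_0}-\mu_{Z_1}\|_1^2\Big)^{1/2}
  \le\frac{12\sqrt{2p\ln n}}{\Delta}. \label{eq:slow}
\end{gather}
For $c\in X$ and $\theta\in(0,1)$, define
\[
  f_c(x):=\mu_x(c)\cdot\max\Big\{0,\,1-\frac{2\rho(x,c)}{\Delta}\Big\},\qquad
  S_{c,\theta}:=\{x\in X: f_c(x)>\theta\}.
\]
Each $S_{c,\theta}$ lies within distance $\Delta/2$ of $c$, so its diameter is at most
$\Delta$. By \eqref{eq:near},
\[
  \sum_c\int_0^1\vol(S_{c,\theta})\,d\theta=\sum_{x,c}\pi(x)f_c(x)
  \ge1-\frac2\Delta\EE\rho(Z_0,Z_T)\ge\frac12 .
\]
The second factor in $f_c$ is $(2/\Delta)$-Lipschitz and lies in $[0,1]$, hence
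$\sum_c|f_c(x)-f_c(y)|\le\|\mu_x-\mu_y\|_1+2\rho(x,y)/\Delta$. So by \eqref{eq:slow},
\[
  \sum_c\int_0^1\cut(S_{c,\theta})\,d\theta
  =\frac12\sum_{x\ne y}\frac{w_{xy}}{\rho(x,y)}\sum_c|f_c(x)-f_c(y)|
  \le\frac{12\sqrt{2p\ln n}+2}{2\Delta}\le\frac\alpha2 .
\]
The empty set contributes to neither integral, so some nonempty $S_{c,\theta}$ has
$\cut(S_{c,\theta})\le\alpha\vol(S_{c,\theta})$.
\end{proof}

\subsection{From Clusters to Decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\Delta>0$ and $X\subset\ell_p$ with $2\le|X|\le n$. Rescale both so that all
distances are at least $1$, and let $\alpha$ be as in Lemma~\ref{lem:cluster}.
Given positive symmetric weights with $\sum_{x\ne y}w_{xy}=1$, remove the cluster found by
Lemma~\ref{lem:cluster}, and repeat on the remaining points until none are left.
Each separated pair is counted in the cut of the first cluster that takes one of its
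points, and the volumes of the clusters, each measured at the time of its removal, sum to
at most $1$. The resulting partition $P$ therefore satisfies
\[
  \sum_{x\ne y}w_{xy}\,\frac{\mathbf 1[P(x)\ne P(y)]}{\rho(x,y)}\le2\alpha .
\]
Since $X$ has finitely many partitions, by continuity such a $P$ exists also when some
weights are zero.

Now consider the zero-sum game in which one player picks a partition $P$ into clusters of
diameter at most $\Delta$, the other picks a pair $\{x,y\}$ of distinct points, and the
first pays $\mathbf 1[P(x)\ne P(y)]/\rho(x,y)$. We have shown that every mixed strategy of
the second player has a response of expected cost at most $2\alpha$.
By the minimax theorem, one random partition has expected cost at most $2\alpha$ against
every pair. This is a $(40\sqrt{p\ln n},\Delta)$-Lipschitz decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
Let $L:=\max\{2,\ln n\}$, and note that $s^{1/s}\le2$ for all $s\ge1$.
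If $p\le L$, then Theorem~\ref{thm:main} suffices, because
$\sqrt{pL}=p^{1/p}\,p^{1/2-1/p}\,L^{1/2}\le2L^{1-1/p}$.

If $L<p\le\infty$, use Fr\'echet's map $F(x):=(\rho(x,c))_{c\in X}$.
Every coordinate of $F(x)-F(y)$ is at most $\rho(x,y)$ in absolute value, with equality at
$c=x$, so $\rho(x,y)\le\|F(x)-F(y)\|_L\le n^{1/L}\rho(x,y)\le e\,\rho(x,y)$.
Applying Theorem~\ref{thm:main} to $F(X)\subset\ell_L$ gives
$\beta^*(X)\le40eL\le80eL^{1-1/p}$, where we used $L^{1/p}\le L^{1/L}\le2$.
\end{proof}

\begin{remark}\label{rem:markov}
The proof of Theorem~\ref{thm:main} uses the geometry of $\ell_p$ only through
Lemma~\ref{lem:displacement}. Suppose an $n$-point metric $(X,\rho)$ has Markov type~2
with constant $K\ge1$, so that
$\EE\rho(Z_0,Z_k)^2\le K^2k\EE\rho(Z_0,Z_1)^2$ for all $k$ and all stationary reversible
chains on $X$. Then replacing $3\sqrt p$ by $K$ shows that $\beta^*(X)=O(K\sqrt{\log n})$.
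\end{remark}

\section{A Matching Lower Bound}\label{sec:lower}

The example is the Hamming cube, placed in $\ell_p$ by Rademacher sums as in
\cite[Section~3]{NPSS06}. The moment estimate it needs is classical, and we include the
calculation.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
The upper bound follows from Theorems~\ref{thm:KP} and~\ref{thm:main}.
For the lower bound, let $k:=\lfloor\log_2n\rfloor$ and let
$\varepsilon_1,\ldots,\varepsilon_k$ be independent uniform signs.
Identify $x\in\{0,1\}^k$ with the random variable $\sum_ix_i\varepsilon_i$ in the space
$L_p(\{\pm1\}^k)$, which is isometric to $\ell_p^{2^k}$.
Two points at Hamming distance $m\ge1$ are then at distance
$d_m:=\|\varepsilon_1+\dots+\varepsilon_m\|_{L_p}$; in particular $d_1=1$.

To bound $d_m$ from below, put $s:=\min\{p,m\}$, $\delta:=\sqrt{s/m}$ and
$h:=\prod_{i\le m}(1+\delta\varepsilon_i)$, and let $q\in[1,2]$ be the conjugate exponent
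of $p$. For $u\ge-1$, Bernoulli's inequality gives $(1+u)^q\le(1+u)(1+(q-1)u)$.
Hence $\EE h^q\le(1+(q-1)\delta^2)^m\le e^{(q-1)s}$, that is, $\|h\|_{L_q}\le e^{s/p}\le e$.
By H\"older's inequality,
\[
  e\,d_m\ge\EE\big[h\cdot(\varepsilon_1+\dots+\varepsilon_m)\big]=\delta m
  =\sqrt{\min\{p,m\}\cdot m}.
\]

Set $\Delta:=\sqrt{\min\{p,k\}\cdot k}/(4e)$. Then $d_m>\Delta$ for $m>k/4$, so a cluster
of diameter at most $\Delta$ has Hamming diameter at most $k/4$.
Fix a point $a$ in such a cluster, and charge every cube edge inside the cluster to its
endpoint that is farther from $a$ in Hamming distance.
Each point is charged at most $k/4$ times. Thus every partition into such clusters keeps
at most $k2^k/4$ of the $k2^{k-1}$ edges uncut. In a $(\beta,\Delta)$-Lipschitz
decomposition, some edge is therefore cut with probability at least $1/2$.
This edge has length $1$, so $\beta\ge\Delta/2$.
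\end{proof}

\section{Future Directions}

\subparagraph*{Lipschitz Decompositions.}
For $1<p<2$, Naor \cite{Nao17} conjectured that $\beta^*_n(\ell_p)=O(\log^{1/p}n)$ with a
constant that stays bounded as $p\to1$. By Remark~\ref{rem:markov}, it would suffice to show
that $n$-point subsets of $\ell_p$ have Markov type~2 with constant
$O(\log^{1/p-1/2}n)$. For $p\ge2$, Naor and Ren \cite{NR26} also treat subsets with doubling
constant $\lambda$, and it is natural to ask whether their bound can be improved to
$O(\sqrt{p\log\lambda})$.

\subparagraph*{Explicit Constructions.}
Our proof does not describe the optimal distribution. It would be interesting to find a
direct and fast sampling procedure that attains the bound of Theorem~\ref{thm:main}.

\end{document}
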